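# A short proof of nonflatness over finite-dimensional Hopf subalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skryabin showed that every nonsemisimple finite-dimensional Hopf algebra embeds in a Hopf algebra which is flat over it on neither side. A short self-contained proof is given here. It rests on one isomorphism of graded modules and on the fact that a generic isomorphism has a generic inverse.

## Introduction

Let $A$ be a Hopf subalgebra of a Hopf algebra $H$ over a field $k$. Takeuchi proved faithful flatness of $H$ over $A$ for commutative and for cocommutative $H$ [12]. The general question [4, Question 3.5.4] was answered negatively by Schauenburg, who asked whether bijectivity of the antipodes would restore the conclusion [8]. For finite-dimensional $A$ one even has freeness when $H$ is finite dimensional [5] or, more generally, weakly finite [9]. Nevertheless, Skryabin [10, Th. 0.1, Lemma 1.2] answered Schauenburg's question with the following result.

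**Theorem 0.1.** *Let $A$ be a finite-dimensional Hopf algebra over an arbitrary field, and suppose that $A$ is not semisimple. Then $A$ is a Hopf subalgebra of a Hopf algebra $H$ with bijective antipode which is flat neither as a left nor as a right $A$-module.*

The purpose of this note is to simplify the proof. The argument in [10], which appears to be the only one available, supplies our plan. One attaches a universal Hopf algebra to an $A$-module with a free direct summand, and shows that $A$ embeds in it by making it act on the direct sum of the regular $A$-module and an infinite-dimensional trivial one. Such an action amounts to an infinite sequence of matrices of operators, each inverse to the transpose of the preceding one. The idea of cutting these operators into finite blocks and taking them in general position is also Skryabin's. The sequences themselves come from Takeuchi's free Hopf algebras [11] and their variant with bijective antipode [8]. A related example with $\dim A=2$ was given by Nichols and Zoeller [6].

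We carry out this plan with three changes.

1. In [10] the sequence is obtained from a Baire category argument. That argument needs an uncountable algebraically closed field, a pro-Zariski topology on infinite products, a proof that these products are countably irreducible, and an induction on $G_\delta$-subsets. Here all of this is replaced by a count of transcendence degrees (Lemma 3.2).

2. In [10] the blocks are prescribed by two systems of inclusions, whose compatibility with transposition is checked by computation for each parity. Our blocks are the homogeneous components of a $\mathbb Z$-grading. Transposition is then ordinary duality of graded modules, and a single isomorphism remains to be checked (Lemma 3.4). The grading is modelled on the representation of quantum $SU(2)$ by weighted shifts [13].

3. In [10] nonflatness is derived from results of Doi [1], Masuoka and Wigner [3], and Schauenburg [8]. We exhibit the trivial module as a direct summand of $H$, so none of these results is needed.

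Section 1 deduces the theorem from two propositions, which are proved in sections 2 and 3. No result of [10] is used. The further assertions of that paper, on embeddings of module coalgebras and on classes of Hopf subalgebras over which flatness does hold, are not considered here.

## 1. Deduction of the theorem

Throughout, $A$ is a Hopf algebra of finite dimension $n$ over $k$, with structure maps $\Delta,\varepsilon,S$. Tensor products are taken over $k$, and a *module* is a left $A$-module. The algebra $A$ acts on tensor products through $\Delta$, on trivial modules through $\varepsilon$, and on the dual of a finite-dimensional module $X$ by $(a\xi)(v)=\xi(S(a)v)$. The evaluation and coevaluation maps
$$
\mathrm{ev}:X^*\otimes X\to k,\qquad \mathrm{coev}:k\to X\otimes X^*
$$
are then $A$-linear. We write $T$ for the vector space $A$ with the trivial action.

Three standard facts will be used.

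**(a)** The antipode is bijective and $A$ is a Frobenius algebra. Hence $A^*\cong A$ as modules ([2], [4, Th. 2.1.3]).

**(b)** If some $\Lambda\in A$ satisfies $\varepsilon(\Lambda)=1$ and $a\Lambda=\varepsilon(a)\Lambda$ for all $a\in A$, then $A$ is semisimple ([2], [4, Th. 2.2.1]).

**(c)** For any module $X$, the modules $A\otimes X$ and $X\otimes A$ are free of rank $\dim X$. Indeed, the maps
$$
a\otimes v\mapsto\sum a_{(1)}\otimes a_{(2)}v,\qquad v\otimes a\mapsto\sum a_{(1)}v\otimes a_{(2)}
$$
are $A$-linear if $A$ acts on their sources through the factor $A$ alone. Their inverses are given by $\sum a_{(1)}\otimes S(a_{(2)})v$ and $\sum S^{-1}(a_{(1)})v\otimes a_{(2)}$.

**Lemma 1.1.** *Suppose that $A$ is a Hopf subalgebra of $H$, and that some $h\in H$ satisfies $\varepsilon(h)=1$ and $ah=\varepsilon(a)h$ for all $a\in A$. If $H$ is left or right flat over $A$, then $A$ is semisimple.*

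*Proof.* We have $H=kh\oplus\operatorname{Ker}\varepsilon$ as left $A$-modules. If $H$ is left flat, then so is the trivial module $k$. Being finitely presented, $k$ is then projective [7, Th. 3.56]. Thus $\varepsilon:A\to k$ splits, and (b) applies.

Since $S(A)=A$, we also have $S(h)a=\varepsilon(a)S(h)$ for all $a\in A$. Hence $H=kS(h)\oplus\operatorname{Ker}\varepsilon$ as right $A$-modules. If $H$ is right flat, the same reasoning gives $\Lambda\in A$ with $\varepsilon(\Lambda)=1$ and $\Lambda a=\varepsilon(a)\Lambda$, and (b) applies to $S(\Lambda)$. $\square$

Let $V$ be a module with a fixed basis $v_1,\dots,v_m$, and write $av_j=\sum_i\tau_{ij}(a)v_i$. Proposition 2.3 will provide a Hopf algebra $H(V)$ with bijective antipode, a Hopf algebra homomorphism $\jmath:A\to H(V)$, and elements $x_{ij}\in H(V)$ such that $\varepsilon(x_{ij})=\delta_{ij}$ and
$$
\sum_l x_{il}\,\tau_{lj}(a)=\sum_l\sum\tau_{il}(a_{(1)})\,\jmath(a_{(2)})\,x_{lj}
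\qquad\text{for all }a\in A\text{ and all }i,j.\tag{1.1}
$$

**Proof of Theorem 0.1.** Put $V=A\oplus T$ and $m=2n$. Choose the basis so that $v_1,\dots,v_n\in A$ and $v_{n+1},\dots,v_m\in T$. By Proposition 3.1 the map $\jmath$ is injective, so we may regard $A$ as a Hopf subalgebra of $H=H(V)$.

We have $\tau_{lm}(a)=\tau_{ml}(a)=\delta_{lm}\varepsilon(a)$ for all $l$. Therefore (1.1) with $i=j=m$ reads
$$
\varepsilon(a)\,x_{mm}=a\,x_{mm}.
$$
Now apply Lemma 1.1 with $h=x_{mm}$. $\square$

## 2. The Hopf algebra attached to a module

The transpose of a matrix $x$ is denoted by $x^t$, and linear maps are applied to matrices entrywise. A square matrix $x$ over a Hopf algebra is *multiplicative* if
$$
\Delta(x_{ij})=\sum_l x_{il}\otimes x_{lj},\qquad\varepsilon(x_{ij})=\delta_{ij}.
$$
Equivalently, $v_j\mapsto\sum_i v_i\otimes x_{ij}$ defines a right comodule. If the antipode is bijective, such a matrix satisfies
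$$
S(x)=x^{-1},\qquad S^{-1}(x^t)=(x^t)^{-1}.\tag{2.1}
$$

Let $V$ be a module with basis $v_1,\dots,v_m$. Adjoin freely to the algebra $A$ the entries $x^r_{ij}$ of $m\times m$ matrices $x_r$, one for each $r\in\mathbb Z$. Let $F$ be the quotient by the relations
$$
x_{r+1}\,x_r^t=1=x_r^t\,x_{r+1},\qquad r\in\mathbb Z.\tag{2.2}
$$

**Lemma 2.1.** *The algebra $F$ is a Hopf algebra with bijective antipode, in such a way that $A\to F$ is a Hopf algebra homomorphism and every $x_r$ is multiplicative.*

*Proof.* The requirements prescribe $\Delta$ and $\varepsilon$ on the generators. Clearly $\varepsilon$ respects (2.2). The comultiplication sends the $(i,j)$ entries of the two products in (2.2) to
$$
\sum_{p,q}x^{r+1}_{ip}x^r_{jq}\otimes(x_{r+1}x_r^t)_{pq}
\qquad\text{and}\qquad
\sum_{p,q}(x_r^tx_{r+1})_{pq}\otimes x^r_{pi}x^{r+1}_{qj}.
$$
Both sums equal $\delta_{ij}\,1\otimes1$ in $F\otimes F$. So $F$ is a bialgebra.

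Before imposing (2.2), extend the antipode of $A$ to an algebra antiautomorphism by $S(x^r_{ij})=x^{r-1}_{ji}$. It acts by
$$
(x_{r+1}x_r^t)_{ij}\mapsto(x_{r-1}^tx_r)_{ji},\qquad
(x_r^tx_{r+1})_{ij}\mapsto(x_rx_{r-1}^t)_{ji}.
$$
Thus it permutes the relations and induces an antiautomorphism of $F$. The antipode identities need only be checked on generators. They hold on $A$, and they hold on the entries of $x_r$ because $S(x_r)=x_{r-1}^t=x_r^{-1}$. $\square$

**Lemma 2.2.** *Let $x,y$ be multiplicative matrices over $F$, and let $\mu$ be a matrix over $k$ such that $z=x\mu-\mu y$ is defined. Then the entries of $z$ generate a Hopf ideal $I$, and the antipode of $F/I$ is bijective.*

*Proof.* We have $\varepsilon(z)=0$ and
$$
\Delta(z_{ij})=\sum_l x_{il}\otimes z_{lj}+\sum_l z_{il}\otimes y_{lj},
$$
so $I$ is a biideal. By (2.1),
$$
\begin{aligned}
S(z)&=x^{-1}\mu-\mu y^{-1}=-x^{-1}z\,y^{-1},\\
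S^{-1}(z^t)&=\mu^t(x^t)^{-1}-(y^t)^{-1}\mu^t=-(y^t)^{-1}z^t(x^t)^{-1}.
\end{aligned}
$$
Hence $I$ is stable under both $S$ and $S^{-1}$. $\square$

Put $x_{ij}=x^0_{ij}$. Define $H(V)$ to be the quotient of $F$ by the relations (1.1), in which $\jmath$ stands for the canonical map from $A$.

**Proposition 2.3.** *The algebra $H(V)$ is a quotient Hopf algebra of $F$ with bijective antipode. In particular, $\jmath:A\to H(V)$ is a Hopf algebra homomorphism and $\varepsilon(x_{ij})=\delta_{ij}$.*

*Proof.* The space $V$ is a right $F$-comodule with matrix $x_0$, and $A$ is a right $F$-comodule through $\Delta$. Their tensor product has the coaction
$$
a\otimes v_j\mapsto\sum_l\sum(a_{(1)}\otimes v_l)\otimes a_{(2)}x_{lj}.
$$
Choose a basis of $A\otimes V$. Let $y$ be the matrix of this coaction and $\mu$ the matrix of the action map $A\otimes V\to V$. The relations (1.1) say exactly that the action map commutes with the coactions, that is, $x_0\mu=\mu y$. So Lemma 2.2 applies. $\square$

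## 3. A representation faithful on $A$

It remains to prove the following statement.

**Proposition 3.1.** *For $V=A\oplus T$, with the basis chosen in section 1, the homomorphism $\jmath:A\to H(V)$ is injective.*

By a *graded module* we mean a direct sum $L=\bigoplus_{d\in\mathbb Z}L_d$ of finite-dimensional modules. In every tensor product of two graded modules below, one factor is finite dimensional, and the product is graded by total degree. The dual of a finite-dimensional graded module $X$ is graded by $(X^*)_d=(X_{-d})^*$.

Let $K=k(t_1,t_2,\dots)$ be the field of rational functions in countably many indeterminates, and put $L_K=L\otimes K$. For graded modules $L$ and $R$, a *$K$-map* $f:L\to R$ will mean a degree-preserving $A\otimes K$-linear map $L_K\to R_K$. This is the same as a family of elements
$$
f_d\in\operatorname{Hom}_A(L_d,R_d)\otimes K,\qquad d\in\mathbb Z.
$$

Choose a $k$-basis in each space $\operatorname{Hom}_A(L_d,R_d)$. Call $f$ *generic* if the coordinates of all the $f_d$, taken together, form an algebraically independent family over $k$. This property does not depend on the bases. Generic $K$-maps always exist, since there are only countably many coordinates.

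**Lemma 3.2.** *If $L\cong R$ as graded modules, then every generic $K$-map $f:L\to R$ is invertible, and its inverse is generic.*

*Proof.* Fix $k$-bases of $L_d$ and $R_d$. The determinant of $f_d$ is a polynomial over $k$ in the coordinates of $f_d$. This polynomial is nonzero, because it does not vanish at an isomorphism $L_d\to R_d$. By algebraic independence, $\det f_d\ne0$. So $f$ is invertible.

The coordinates of $f_d$ and its matrix entries span the same $k$-subspace of $K$, and likewise for $f_d^{-1}$. By Cramer's rule, the coordinates of $f_d$ and those of $f_d^{-1}$ therefore generate the same field over $k$. They are also equal in number, since $L_d\cong R_d$.

Now take any finite set of degrees, and let $N$ be the number of coordinates of $f$ in these degrees. The $N$ coordinates of $f^{-1}$ in these degrees generate a field of transcendence degree $N$ over $k$. Hence they are algebraically independent. $\square$

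Let $U,U',X,Y$ be graded modules, where $X$ and $Y$ have finite homogeneous bases $(v_j)$ and $(w_i)$. A $K$-map $f:U\otimes X\to Y\otimes U'$ has a matrix of $K$-linear operators $f_{ij}:U_K\to U'_K$, defined by
$$
f(u\otimes v_j)=\sum_i w_i\otimes f_{ij}(u).\tag{3.1}
$$
Let $f^\flat$ be the map given by the transposed matrix in the dual bases:
$$
f^\flat(w_i^*\otimes u)=\sum_j f_{ij}(u)\otimes v_j^*.\tag{3.2}
$$
Up to the order of the tensor factors, this is the halfdual operator of [10].

**Lemma 3.3.** *The assignment $f\mapsto f^\flat$ is a bijection from the $K$-maps $U\otimes X\to Y\otimes U'$ onto the $K$-maps $Y^*\otimes U\to U'\otimes X^*$. Moreover, $f$ is generic if and only if $f^\flat$ is.*

*Proof.* Formulas (3.1) and (3.2) give
$$
\begin{aligned}
f^\flat&=(\mathrm{ev}\otimes\mathrm{id}\otimes\mathrm{id})\circ(\mathrm{id}\otimes f\otimes\mathrm{id})\circ(\mathrm{id}\otimes\mathrm{id}\otimes\mathrm{coev}),\\
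f&=(\mathrm{id}\otimes\mathrm{id}\otimes\mathrm{ev})\circ(\mathrm{id}\otimes f^\flat\otimes\mathrm{id})\circ(\mathrm{coev}\otimes\mathrm{id}\otimes\mathrm{id}).
\end{aligned}
$$
Since $\mathrm{ev}$ and $\mathrm{coev}$ are $A$-linear, the same formulas define $k$-linear bijections
$$
\operatorname{Hom}_A(U_c\otimes X_p,\;Y_q\otimes U'_d)\;\cong\;
\operatorname{Hom}_A\bigl((Y_q)^*\otimes U_c,\;U'_d\otimes(X_p)^*\bigr).
$$
The source and target have equal degrees on the left when $c+p=q+d$, and on the right when $c-q=d-p$. These conditions coincide.

Each $\operatorname{Hom}_A$ space occurring in the definition of a $K$-map is a finite direct sum of the displayed spaces. Choose bases of the displayed spaces which correspond under the bijections. In these bases $f$ and $f^\flat$ have the same family of coordinates, which proves both assertions. $\square$

We now introduce four graded modules, all zero in negative degrees:
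$$
\begin{array}{c|ccccc}
\text{degree}&0&1&2&3&\cdots\\ \hline
V&A&T&0&0&\cdots\\
W&T&A&0&0&\cdots\\
P&T&T&T&T&\cdots\\
Q&A&T&T&T&\cdots
\end{array}
$$
Thus $V$ and $W$ are the same module $A\oplus T$ with two different gradings, and the basis $v_1,\dots,v_m$ is homogeneous for both. The modules $P$ and $Q$ have the same underlying vector space, but $P$ is trivial whereas $Q$ is faithful.

For a finite-dimensional graded module $X$ we define iterated duals $X^{(r)}$ for all $r\in\mathbb Z$. If $r$ is even, $X^{(r)}$ is the graded space $X$ with $a$ acting as $S^r(a)$. If $r$ is odd, it is the graded space $X^*$ with $a$ acting as the transpose of $S^r(a)$. Then $X^{(0)}=X$ and $(X^{(r)})^*=X^{(r+1)}$. Put
$$
\begin{aligned}
L^r&=P\otimes V^{(r)},&\qquad R^r&=W^{(r)}\otimes Q&\qquad&\text{for even }r,\\
L^r&=Q\otimes V^{(r)},&R^r&=W^{(r)}\otimes P&&\text{for odd }r.
\end{aligned}
$$

**Lemma 3.4.** *For every $r\in\mathbb Z$ the graded modules $L^r$ and $R^r$ are isomorphic.*

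*Proof.* Both $P\otimes V$ and $W\otimes Q$ vanish in negative degrees and equal $T\otimes A$ in degree $0$. For $d>0$, fact (c) gives
$$
\begin{aligned}
(P\otimes V)_d&=(T\otimes A)\oplus(T\otimes T)\cong A^n\oplus T^n,\\
(W\otimes Q)_d&=(A\otimes Q_{d-1})\oplus(T\otimes T)\cong A^n\oplus T^n.
\end{aligned}
$$
The order of the tensor factors plays no role in this computation. Hence
$$
P\otimes V\cong W\otimes Q,\qquad Q\otimes W\cong V\otimes P.\tag{3.3}
$$

Clearly $T^{(r)}\cong T$. Also $A^{(r)}\cong A$: for even $r$ the map $S^r$ is an isomorphism $A\to A^{(r)}$, and the case of odd $r$ then follows from (a).

For even $r$ we get $V^{(r)}\cong V$ and $W^{(r)}\cong W$, so the first isomorphism in (3.3) applies. For odd $r$, the components of $V^{(r)}$ in degrees $-1,0$ are isomorphic to $T,A$, and those of $W^{(r)}$ to $A,T$. So $V^{(r)}$ and $W^{(r)}$ are copies of $W$ and $V$, respectively, with degrees lowered by one, and the second isomorphism applies. $\square$

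**Proof of Proposition 3.1.** The operation $\flat$ takes $K$-maps $L^r\to R^r$ to $K$-maps $R^{r+1}\to L^{r+1}$. By Lemmas 3.2–3.4, the assignment $f\mapsto(f^\flat)^{-1}$ is therefore a bijection from the generic $K$-maps $L^r\to R^r$ onto the generic $K$-maps $L^{r+1}\to R^{r+1}$. Starting with any generic $f^0$ and moving in both directions, we obtain $K$-maps
$$
f^r:L^r\to R^r\quad\text{with}\quad f^{r+1}=\bigl((f^r)^\flat\bigr)^{-1}\quad\text{for all }r\in\mathbb Z.\tag{3.4}
$$

Let $B=\operatorname{End}_K(Q_K)$, viewed as a $k$-algebra. The action of $A$ on $Q_K$ is a homomorphism $\varphi:A\to B$, which is injective because $Q_0=A$.

In both $V^{(r)}$ and $W^{(r)}$ use the basis $(v_j)$ when $r$ is even and its dual basis when $r$ is odd. Since $P_K=Q_K$ as vector spaces, (3.1) assigns to $f^r$ an $m\times m$ matrix $b_r=(f^r_{ij})$ over $B$. By (3.2) the matrix of $(f^r)^\flat$ is $b_r^t$. Thus (3.4) says that
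$$
b_{r+1}\,b_r^t=1=b_r^t\,b_{r+1},
$$
and these are the relations (2.2).

Next, $f^0:P\otimes V\to W\otimes Q$ is $A$-linear and $P$ is trivial, so
$$
f^0(u\otimes av_j)=a\cdot f^0(u\otimes v_j)\qquad\text{for }a\in A,\ u\in P_K.
$$
Recall that $W=V$ as modules. Comparing the coefficients of $v_i$, we get
$$
\sum_l f^0_{il}\,\tau_{lj}(a)=\sum_l\sum\tau_{il}(a_{(1)})\,\varphi(a_{(2)})\,f^0_{lj},
$$
and these are the relations (1.1).

Consequently there is an algebra homomorphism $\psi:H(V)\to B$ with $\psi(x_r)=b_r$ and $\psi\circ\jmath=\varphi$. As $\varphi$ is injective, so is $\jmath$. $\square$
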